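\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathrm k}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{Depth of powers of path ideals of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J\subset S=\kk[x_1,\ldots,x_n]$ be the $m$-path ideal of a cycle of
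length $n$, where $2\le m<n$. We compute $\depth S/J^t$ for all $n$, $m$ and
$t$ by counting lattice points in triangles. The depth function is
non-increasing. With $d=\gcd(n,m)$, it reaches its limit $d-1$ exactly at the
largest $t\le n-d$ such that $mt\equiv d\pmod n$. The case $m=2$ is the formula
of Minh, Trung and Vu for edge ideals of cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

For a homogeneous ideal $I$ of $S=\kk[x_1,\ldots,x_n]$, the function
$t\mapsto\depth S/I^t$ is eventually constant by a theorem of Brodmann
\cite{Br}. Its values before it stabilizes are much harder to find than its
limit. Minh, Trung and Vu \cite{MTV} found them for the edge ideal of a cycle
$C_n$ with $n\ge5$:
\begin{equation}\label{eq_MTV}
\depth S/I(C_n)^t=\Big\lceil\frac{n-t+1}{3}\Big\rceil
\quad\text{for } 2\le t\le n/2.
\end{equation}
Wang and Lu \cite{WL} have recently expressed the depth function of every edge
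ideal through first-power depths of induced subgraphs. They also treat all
quadratic monomial ideals and complementary edge ideals.

In this paper we extend \eqref{eq_MTV} to generators of any degree. For
$2\le m<n$, the \emph{$m$-path ideal} \cite{CD} of $C_n$ is
$$J=J_{n,m}=(x_ix_{i+1}\cdots x_{i+m-1}\mid i=1,\ldots,n),$$
with indices read modulo $n$. Put $d=\gcd(n,m)$. The depth of $S/J^t$ is known
for $t=1$ \cite{AF}, for $m=2$ \cite{MTV}, and for $m=n-1,n-2$
\cite{BC2,BCV,WL}. For other $m$, the closest work is by B\u al\u anescu and
Cimpoea\c s \cite{BC2,BC3}. They determined the depth up to an error of one
when $t\le n/m$. They showed that it is at most $d-1$ from the largest
$t\le n-1$ with $mt\equiv d\pmod n$ onwards, and conjectured that it is always
at least $d-1$. They left the intermediate powers as an open problem.

We solve this problem for all $n$, $m$ and $t$. To state the answer, consider
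the lattice
$$L=\{(i,j)\in\ZZ^2\mid j\equiv mi\pmod n\}.$$
For $P=(i_P,j_P)\in L$, put $r(P)=n-i_P-j_P$, and let $T_P$ be the triangle with
vertices $(0,0)$, $(n,0)$ and $P$. For a real number $\mu>0$, let
$$\cP(\mu)=\{P\in L\mid j_P\ge1,\ 0\le i_P\le\mu j_P,\ r(P)\ge0\}.$$
Give a point of a triangle \emph{weight} $2$ if it is interior, $0$ if it is a
vertex, and $1$ otherwise. For $P\in\cP(\mu)$, define
$$W(P,\mu)=\text{the total weight of the points $(i,j)\in L\cap T_P$ with
$i>\mu j$.}$$
Finally, for $s\ge1$ let $h_s\in\{1,\ldots,n\}$ be the residue of $ms$ modulo
$n$, and put $\mu_s=s/h_s$.

\begin{thm}\label{thm_main}
For all $2\le m<n$ and $t\ge1$, over any field,
$$\depth S/J_{n,m}^t=\min_{1\le s\le t}\ \min_{P\in\cP(\mu_s)}
\Big(W(P,\mu_s)+\max\{0,\ r(P)+s-t\}\Big).$$
\end{thm}

The first consequence proves the conjecture of \cite{BC2} and gives the index
of depth stability.

\begin{cor}\label{cor_stab}
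Let $s^*$ be the largest integer $s\le n-d$ with $ms\equiv d\pmod n$. The
function $t\mapsto\depth S/J_{n,m}^t$ is non-increasing and bounded below by
$d-1$. It equals $d-1$ if and only if $t\ge s^*$.
\end{cor}

The second consequence is a closed formula for the low powers.

\begin{cor}\label{cor_small}
If $2\le t\le n/m$, then
$$\depth S/J_{n,m}^t=n-t+2-\Big\lfloor\frac{n-t+2}{m+1}\Big\rfloor
-\Big\lceil\frac{n-t+2}{m+1}\Big\rceil.$$
\end{cor}

This is also the depth for the $m$-path ideal of a path on $n$ vertices
\cite{BC1}, and for $m=2$ it is \eqref{eq_MTV}. When $m=2$, the two corollaries
cover all $t\ge2$. For larger $m$ there may be a long range between them, in
which the depth depends on the arithmetic of $m/n$.

\begin{exm}
Let $n=37$ and $m=20$. Theorem \ref{thm_main} gives
$$\begin{array}{c|ccccc}
t&1&2,\ldots,7&8&9,\ldots,12&\ge13\\ \hline
\depth S/J^t&34&14&13&12&0
\end{array}$$
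For $2\le t\le12$ the minimum is attained at $s=2$, where $\mu_2=2/3$. The point
$P=(0,37)$ contributes $14$, and $P=(12,18)$ contributes $12+\max\{0,9-t\}$.
\end{exm}

The proof has three steps.
\begin{enumerate}
\item We identify each multigraded piece of $\Ext(J^t,S)$ with the compactly
supported cohomology of a polytope with some faces removed.
\item We reduce an arbitrary multidegree to a constant one on a subset of the
variables. Each time the cohomological degree drops by one, the exponent $t$
also drops by at least one. A product of Koszul cycles shows that the resulting
bound is sharp.
\item Constant multidegrees lead to simplicial complexes defined by staircases
on a torus. We show that their homology lies in a single degree, which is given
by $W(P,\mu)$.
\end{enumerate}

Step (1) uses cellular resolutions \cite{BS} supported on hyperplane
arrangements, as in \cite{BPS}. In step (3), the removal of dominated vertices
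is modelled on the work of Adamaszek, Adams, Frick, Peterson and
Previte-Johnson on nerves of circular arcs \cite{AAFPP}. The fixed point
argument there is of the kind used in \cite{KSS}. Similar lattice point counts
occur for Hamilton paths in products of directed cycles \cite{CW}.

Section \ref{sec_pre} fixes notation and carries out step (1). Steps (2) and
(3) occupy Sections \ref{sec_red} and \ref{sec_stair}. Theorem \ref{thm_main}
and its corollaries are proved in Section \ref{sec_depth}.

\section{Preliminaries}\label{sec_pre}

Homology and cohomology have coefficients in $\kk$. By the
Auslander--Buchsbaum formula, $\depth S/J^t=n-1-\pd J^t$.

\subsection{Exponent vectors}
We index variables and coordinates by $\ZZ_n=\ZZ/n\ZZ$. The unit vectors are
$\e_v$, the indicator vector of $F\subseteq\ZZ_n$ is $\one_F$, and
$\one=\one_{\ZZ_n}$. Vectors are compared coordinatewise, and $|y|=\sum_vy_v$.
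The generators of $J$ are $u_v=x_{v-1}x_{v-2}\cdots x_{v-m}$. Define a linear
map $\ell:\RR^n\to\RR^n$ by
$$\ell_v(y)=y_{v+1}+\cdots+y_{v+m},$$
so that $\prod_vu_v^{y_v}=x^{\ell(y)}$ for $y\in\NN^n$. We have
\begin{equation}\label{eq_ell}
\ell_{v-1}(y)-\ell_v(y)=y_v-y_{v+m},\qquad
\ell(\e_v-\e_{v+1})=\e_{v-m}-\e_v.
\end{equation}
A subset $X\subseteq\ZZ_n$ is \emph{full} if it meets every coset of $m\ZZ_n$.
For such $X$ and $a\in\ZZ^n$, put
$$\Omega_t(a,X)=\left\{y\in\RR^n_{\ge0}\ \middle|\ |y|=t,\
\begin{array}{l}\ell_v(y)>a_v\text{ for }v\in X,\\
\ell_v(y)=a_v\text{ for }v\notin X\end{array}\right\}.$$

\subsection{Height functions}\label{sub_height}
We identify $\ZZ^2/L$ with $\ZZ_n$ by $(i,j)\mapsto v=mi-j$. Fix integers
$s\ge1$ and $c$ with $h=ms-cn>0$. A \emph{height function} is a map
$U:\ZZ^2\to\RR$ such that $U(i,j)-(hi-sj)/n$ is $L$-periodic.

Given $y$ with $|y|=s$, choose $Y:\ZZ\to\RR$ with $Y(v)-Y(v-1)=y_v$. Then
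$U(i,j)=Y(mi-j)-ci$ is a height function, and
\begin{equation}\label{eq_height}
U(i,j)-U(i,j+1)=y_v,\qquad U(i+1,j)-U(i,j)=\ell_v(y)-c.
\end{equation}
Every height function arises in this way, because $U(i,j)+ci$ is invariant
under translation by $(1,m)\in L$.

\subsection{Cellular resolutions}
We use two standard properties of the compactly supported cohomology $H_c^*$ of
locally compact spaces (see \cite{I}). For a closed subset $A'\subseteq A$ there
is a long exact sequence
$$\cdots\to H_c^p(A\setminus A')\to H^p_c(A)\to H^p_c(A')\to
H_c^{p+1}(A\setminus A')\to\cdots.$$
Moreover, $H_c^*(A)=0$ if $A$ admits a continuous map to a Euclidean space whose
non-empty fibres are half-open intervals.

\begin{lem}\label{lem_ext}
Let $\Pi$ be a non-empty polytope cut out of $\{y\in\RR^n_{\ge0}\mid|y|=t\}$ by
conditions of the form $\ell_v(y)\le k$ or $\ell_v(y)\ge k$ with $k\in\ZZ$. Let
$I_\Pi=(x^{\ell(y)}\mid y\in\Pi\cap\ZZ^n)$. Then for all $a\in\ZZ^n$,
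$$\Ext^p_S(I_\Pi,S)_{-a-\one}\cong
H^p_c(\{y\in\Pi\mid\ell_v(y)>a_v\text{ for all }v\}).$$
In particular, $\Ext^p_S(J^t,S)_{-a-\one}\cong H_c^p(\Omega_t(a,\ZZ_n))$.
\end{lem}

\begin{proof}
Subdivide $\Pi$ by all hyperplanes $y_v=k$ and $\ell_v(y)=k$ with $k\in\ZZ$. In
the coordinates $y_1+\cdots+y_v$ for $1\le v<n$, each hyperplane fixes one
coordinate or the difference of two. This system is totally unimodular, so the
vertices of the subdivision are exactly the points of $\Pi\cap\ZZ^n$.

Label the vertex $y$ by $x^{\ell(y)}$, and each cell by the least common
multiple of the labels of its vertices. The cells whose labels divide $x^b$ form
the set $\{y\in\Pi\mid\ell(y)\le b\}$, which is convex or empty. By
\cite[Proposition 1.2]{BS}, the labelled complex therefore supports a free
resolution $\mathbb F$ of $I_\Pi$.

In degree $-a-\one$, the dual of $\mathbb F$ has one basis element for each cell
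that lies in none of the half-spaces $\ell_v\le a_v$. So it is the cochain
complex of $\Pi$ relative to $\Pi\cap\bigcup_v\{\ell_v\le a_v\}$.
\end{proof}

\subsection{Simplicial complexes}
Let $D$ be a simplicial complex on a set $V$ of size $n\ge1$. Singletons need
not be faces, and $\tH_{-1}(\{\emptyset\})=\kk$. We write $D_X$ for the
restriction of $D$ to $X\subseteq V$. The Alexander dual
$D^\vee=\{F\mid V\setminus F\notin D\}$ satisfies
$\tH_q(D)\cong\tH^{n-q-3}(D^\vee)$. Hochster's formula states that
$\beta_{i,X}(\kk[D])=\dim\tH_{|X|-i-1}(D_X)$. See \cite{MS} for both facts.

\begin{lem}\label{lem_syzygy}
If $\tH_{w-1}(D)\ne0$, then $\tH_{|X|-n+w}(D_X)\ne0$ for some proper subset $X$
of $V$. If $X=\emptyset$, then $w=n-1$.
\end{lem}

\begin{proof}
We have $\beta_{n-w,V}(\kk[D])\ne0$, and hence $n-w\ge1$. The corresponding
basis element of the minimal free resolution has non-zero boundary. Thus
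$\beta_{n-w-1,X}(\kk[D])\ne0$ for some $X\subsetneq V$. The last claim holds
because $D_\emptyset=\{\emptyset\}$.
\end{proof}

\subsection{Lattice points}
Any lattice $\Lambda\subseteq\ZZ^2$ of index $n$ contains $(n,0)$ and $(0,n)$.
We define $r(P)$, $\cP(\mu)$ and $W(P,\mu)$ for $\Lambda$ exactly as for $L$,
and we write $W_\Lambda(\mu)=W((0,n),\mu)$. By Pick's formula, the points of
$\Lambda$ in a triangle of area $A$ with vertices in $\Lambda$ have total weight
$2A/n-1$. For $T_P$ this total is $j_P-1$.

\begin{lem}\label{lem_pick}
If $P\in\cP(\mu)$, then $W_\Lambda(\mu)\le W(P,\mu)+\max\{0,r(P)-1\}$. Equality
holds when $r(P)=0$.
\end{lem}

\begin{proof}
Joining $P$ to the three vertices cuts $T_{(0,n)}$ into three pieces. The first
is $T_P$. The second has vertices $(0,0),P,(0,n)$, and $i\le\mu j$ holds on it.
The third has vertices $P,(n,0),(0,n)$ and area $nr(P)/2$.

If $r(P)=0$, then $W_\Lambda(\mu)$ and $W(P,\mu)$ count the same points with the
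same weights. If $r(P)>0$, the weight of a point with $i>\mu j$ is the sum of
its weights in the first and third pieces. The third piece has total weight
$r(P)-1$.
\end{proof}

\section{Reduction to constant multidegrees}\label{sec_red}

In this section we bound $\pd J^t$ from both sides in terms of the sets
$\Omega_s(c\one,X)$ with $s\le t$.

Let $X$ be full and $a\in\ZZ^n$. For $v\in\ZZ_n$, let $k\ge1$ be minimal with
$v+km\in X$, and put
$$v^+=v+km,\qquad
\delta_v=\delta_v(a,X)=\sum_{i=0}^{k-1}(a_{v+im-1}-a_{v+im}).$$
Suppose that $z=\ell(y)-a$ is non-negative and vanishes outside $X$. Summing the
first identity of \eqref{eq_ell} gives
\begin{equation}\label{eq_key}
y_v=y_{v^+}+\delta_v-z_v+\sum_{i=0}^{k-1}z_{v+im-1}\ \ge\ y_{v^+}+\delta_v-z_v.
\end{equation}

\begin{defn}
A triple $(a,X,B)$ with $X$ full and $B\subseteq\ZZ_n\setminus X$ is
\emph{admissible} if $\delta_v\ge0$ for all $v\notin X$ and $\delta_v\ge1$ for
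all $v\in B$.
\end{defn}

The next lemma is the inductive step.

\begin{lem}\label{lem_step}
Let $(a,X,B)$ be admissible, and let $w\in X$ satisfy $\delta_w\ge1$. Put
$a'=a+\e_w$ and $X'=X\setminus\{w\}$. Then $(a',X,B)$ is admissible, and the
following hold.
\begin{enumerate}
\item If $w^+=w$, then $\Omega_t(a,X)=\Omega_t(a',X)$.
\item If $w^+\ne w$, then $(a',X',B)$ and $(a,X',B\cup\{w\})$ are admissible.
If moreover $H^p_c(\Omega_t(a,X))\ne0$, then at least one of
$$H^p_c(\Omega_t(a',X)),\qquad H^p_c(\Omega_t(a',X')),\qquad
H^{p-1}_c(\Omega_t(a,X'))$$
is non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\notin X$, the entries of $a$ that are subtracted in $\delta_v$ have
indices outside $X$. Raising $a_w$ therefore does not decrease $\delta_v$, and
$(a',X,B)$ is admissible.

(1) Let $y\in\Omega_t(a,X)$ and take $v=w$ in \eqref{eq_key}. The sum runs over
a whole coset of $m\ZZ_n$, so it is positive. Hence $z_w>\delta_w\ge1$.

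(2) The set $X'$ is full. Let $w^-\ne w$ be the element of $X$ with
$(w^-)^+=w$, and put
$$E=\{w^-+m,\ w^-+2m,\ \ldots,\ w\}=\{w\}\cup\{v\notin X\mid v^+=w\}.$$
Passing from $X$ to $X'$ adds $\delta_w$ to $\delta_v$ for
$v\in E\setminus\{w\}$ and changes no other $\delta_v$ with $v\notin X'$. So
$(a,X',B\cup\{w\})$ is admissible. Passing further from $a$ to $a'$ lowers
$\delta_v$ by at most one for $v\in E$, and lowers no other $\delta_v$ with
$v\notin X'$. So $(a',X',B)$ is admissible.

For $k=0,1$, define $A_k$ by the conditions defining $\Omega_t(a,X)$, with two
changes. We omit the conditions $y_v\ge0$ for $v\in E$, and we replace
$\ell_w(y)>a_w$ by $\ell_w(y)\le a_w+k$.

Suppose that $y\in A_k$ has $\ell_w(y)\ge a_w$. Since $w^+\notin E$ and
$\delta_w\ge1\ge z_w$, inequality \eqref{eq_key} gives $y_w\ge0$. It then gives
$y_v\ge y_w+\delta_v\ge0$ for the other $v\in E$. Thus the omitted conditions
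hold, and consequently
\begin{align}
A_1\setminus A_0&=\Omega_t(a,X)\setminus\Omega_t(a',X),\label{eq_slab}\\
A_k\cap\{\ell_w=a_w+k\}&=\Omega_t(a+k\e_w,X').\label{eq_face}
\end{align}

Let $\nu=\sum_{v\in E}(\e_v-\e_{v+1})$. By \eqref{eq_ell},
$\ell(\nu)=\e_{w^-}-\e_w$. For $v\notin E$ we have $\nu_v\le0$, and this
inequality is strict for some $v$ because $\emptyset\ne E\ne\ZZ_n$. Consider the
intersection of $A_k\cap\{\ell_w<a_w+k\}$ with a line $y+\lambda\nu$. The
conditions on $\ell_w$ and $\ell_{w^-}$ are strict lower bounds for $\lambda$.
The conditions $y_v\ge0$ with $v\notin E$ and $\nu_v<0$ are weak upper bounds.
No other condition involves $\lambda$. So the intersection is empty or a
half-open interval.

It follows that $H_c^*(A_k\cap\{\ell_w<a_w+k\})=0$, and \eqref{eq_face} gives
$$H^*_c(A_k)\cong H^*_c(\Omega_t(a+k\e_w,X')).$$
Now $\Omega_t(a',X)$ is open in $\Omega_t(a,X)$, and $A_0$ is closed in $A_1$.
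By \eqref{eq_slab} we obtain exact sequences
\begin{gather*}
H^p_c(\Omega_t(a',X))\to H^p_c(\Omega_t(a,X))\to H^p_c(A_1\setminus A_0),\\
H^{p-1}_c(A_0)\to H^p_c(A_1\setminus A_0)\to H^p_c(A_1),
\end{gather*}
which prove the claim.
\end{proof}

\begin{prop}\label{prop_upper}
Let $p=\pd J^t$. There are integers $1\le s\le t$ and $c$ with $ms-cn>0$, a full
set $X$, and an integer $0\le u\le\min\{t-s,\ n-|X|\}$, such that
$$H_c^{p-u}(\Omega_s(c\one,X))\ne0.$$
\end{prop}

\begin{proof}
Consider the admissible triples $(a,X,B)$ with
$H_c^{p-|B|}(\Omega_t(a,X))\ne0$. By Lemma \ref{lem_ext} there is one of the
form $(a,\ZZ_n,\emptyset)$. All of them satisfy $|a|<mt$, since $\Omega_t(a,X)$
is non-empty. Choose one with $|a|-|X|$ maximal.

By Lemma \ref{lem_step}, $\delta_w\le0$ for all $w\in X$. On the other hand,
$$\sum_{w\in X}\delta_w=\sum_{v\in\ZZ_n}(a_{v-1}-a_v)=0.$$
So $\delta$ vanishes on $X$, and admissibility gives $\delta\ge\one_B$. The
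definition of $\delta$ now yields $\delta_v-\delta_{v+m}=a_{v-1}-a_v$ for every
$v$. By \eqref{eq_ell}, $a=\ell(\delta)+c\one$ for an integer $c$.

Every $y\in\Omega_t(a,X)$ satisfies $y\ge\delta$, by \eqref{eq_key} applied to
the elements $v\notin X$. Hence
$$\Omega_t(a,X)=\delta+\Omega_s(c\one,X),\qquad s=t-|\delta|\le t-|B|.$$
As $\Omega_s(c\one,X)$ is non-empty, we have $s\ge0$ and $ms>cn$. If $s=0$, then
$c<0$, which forces $X=\ZZ_n$, $\delta=0$ and $t=0$. So $s\ge1$, and we take
$u=|B|$.
\end{proof}

We turn to the converse. For the rest of this section, fix $s\ge1$ and $c\ge0$
with $ms-cn>0$, and a full set $X$. Put
\begin{equation}\label{eq_Pi}
\Pi=\{y\in\RR^n_{\ge0}\mid|y|=s,\ \ell(y)\ge c\one,\
\ell_v(y)=c\text{ for }v\notin X\}.
\end{equation}

\begin{lem}\label{lem_cancel}
Let $f,\beta\in\NN^n$ satisfy $\beta\ge c\one$, and suppose that $f_v=0$ for
$v\in X$ and $\beta_v=c$ for $v\notin X$. Then $x^\beta\in I_\Pi$ if and only if
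$x^{\beta+\ell(f)}\in J^{s+|f|}$.
\end{lem}

\begin{proof}
The forward implication is clear. Conversely, if
$x^{\beta+\ell(f)}\in J^{s+|f|}$, then there is $y\in\ZZ^n$ with $|y|=s$,
$y\ge-f$ and $\ell(y)\le\beta$. Let $U$ be an integer-valued height function of
$y$, and put
$$U^*(i,j)=\min\{U(i',j')\mid i'\ge i,\ j'\le j\}.$$
The minimum exists because $U$ differs from $(hi-sj)/n$ by a bounded function.
The map $U^*$ is a height function, non-decreasing in $i$ and non-increasing in
$j$. We claim that
$$U^*(i+1,j)-U^*(i,j)\le\beta_v-c,\qquad v=mi-j.$$

If the minimum defining $U^*(i,j)$ is attained with $i'>i$, the left side is
zero. Otherwise, take the largest $j'\le j$ with $U(i,j')=U^*(i,j)$, and put
$v'=mi-j'$. By \eqref{eq_height}, the left side is at most
$U(i+1,j')-U(i,j')\le\beta_{v'}-c$. If $j'=j$, this is the claim. If $j'<j$,
then $y_{v'}=U(i,j')-U(i,j'+1)<0$. So $v'\notin X$, and $\beta_{v'}=c\le\beta_v$.

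By the claim and \eqref{eq_height}, $U^*$ corresponds to a point
$y^*\in\Pi\cap\ZZ^n$ with $\ell(y^*)\le\beta$.
\end{proof}

\begin{prop}\label{prop_lower}
Suppose that $H^p_c(\Omega_s(c\one,X))\ne0$. Let $t\ge s$, and assume that $t=s$
or $X\ne\ZZ_n$. Then
$$\pd J^t\ge p+\min\{t-s,\ n-|X|\}.$$
\end{prop}

\begin{proof}
For $Z\subseteq\ZZ_n$, let $K(Z;M)$ be the Koszul complex of a module $M$ on the
variables $x_v$ with $v\in Z$. Its exterior generators are denoted $\xi_v$.

By Lemma \ref{lem_ext}, $\Ext^p_S(I_\Pi,S)$ is non-zero in degree
$-c\one-\one_X$. Hence $\Tor_p^S(\kk,I_\Pi)_b\ne0$ for some
$b\ge c\one+\one_X$. For $v\notin X$, every generator of $I_\Pi$ has
$x_v$-degree $c$. So $b_v=c$ for these $v$, and
$K(\ZZ_n;I_\Pi)_b=K(X;I_\Pi)_b$. Choose a cycle $\gamma\in K_p(X;I_\Pi)_b$ that
is not a boundary.

Since $X$ is full, we can choose $B\subseteq\ZZ_n\setminus X$ of size
$\min\{t-s,n-|X|\}$ such that $v-m\in X\cup B$ for all $v\in B$. Choose
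$f\ge\one_B$ in $\NN^n$ that vanishes on $X$ and has $|f|=t-s$. By Lemma
\ref{lem_cancel}, multiplication by $x^{\ell(f)}$ is an isomorphism
$$K(X;I_\Pi)_b\longrightarrow K(X;J^t)_{b+\ell(f)}.$$
So $x^{\ell(f)}\gamma$ is not a boundary in $K(X;J^t)$.

Because $x_vu_v=x_{v-m}u_{v+1}$, the element
$\theta_v=u_v\xi_v-u_{v+1}\xi_{v-m}$ is a cycle of $K(X\cup B;J)$ for each
$v\in B$. Therefore
$$\gamma'=x^{\ell(f-\one_B)}\,\gamma\wedge\bigwedge_{v\in B}\theta_v$$
is a cycle of $K_{p+|B|}(X\cup B;J^t)$. Taking the coefficient of
$\bigwedge_{v\in B}\xi_v$ defines, up to sign, a chain map from
$K(X\cup B;J^t)$ to $K(X;J^t)$ that lowers degrees by $|B|$.

As $B$ contains no coset of $m\ZZ_n$, the only term of
$\bigwedge_{v\in B}\theta_v$ that contributes to this coefficient is
$\bigwedge_{v\in B}u_v\xi_v$. So $\gamma'$ maps to $\pm x^{\ell(f)}\gamma$, and
$\gamma'$ is not a boundary. Thus
$\Tor^S_{p+|B|}(S/(x_v\mid v\in X\cup B),J^t)\ne0$, which gives
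$\pd J^t\ge p+|B|$.
\end{proof}

\section{Staircase complexes}\label{sec_stair}

In this section we determine when $H_c^p(\Omega_s(c\one,X))$ is non-zero. The
induction requires an arbitrary lattice $\Lambda\subseteq\ZZ^2$ of finite index
$n$.

We identify subsets of $V=\ZZ^2/\Lambda$ with $\Lambda$-invariant subsets of
$\ZZ^2$, and $|G|$ always denotes the number of classes in $G$. A \emph{row} is
a set $\ZZ\times\{j\}$. A set is \emph{full} if it meets every row. For
$\Lambda=L$ this agrees with the earlier definition.

\begin{defn}
A \emph{staircase} in $G\subseteq V$ is a sequence of points $(i_j,j)\in G$,
defined for all large $j$, with $i_j\le i_{j+1}$. Let $\vartheta(G)$ be the
infimum of $\liminf i_j/j$ over all staircases in $G$, with
$\vartheta(G)=\infty$ if $G$ is not full. For $\mu>0$, the \emph{staircase
complex} is
$$D(\Lambda,\mu)=\{G\subseteq V\mid\vartheta(G)>\mu\}.$$
\end{defn}

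A small increase of $\mu$ changes none of $D(\Lambda,\mu)$, $\cP(\mu)$ and
$W(P,\mu)$. We may therefore assume in proofs that $\mu$ is irrational.

Let $G$ be full. For $z=(i,j)\in G$, let $\psi(z)$ be the first point of $G$ in
row $j+1$ whose first coordinate is at least $i$. This map commutes with
$\Lambda$, so it has a periodic orbit in $V$. The orbit lifts to a staircase
$(i_j,j)_{j\in\ZZ}$ that is invariant under a non-zero element of $\Lambda$ and
whose steps are given by $\psi$. We call such a staircase \emph{greedy}.

Any staircase in $G$ starts to the right of some translate of a given greedy
staircase, and then stays weakly to its right. Hence $\vartheta(G)=\lim i_j/j$
for every greedy staircase. In particular, $\vartheta(G)$ is rational.

\begin{lem}\label{lem_dual}
Let $T$ denote the exchange of the two coordinates, and let $\mu$ be irrational.
Then $D(\Lambda,\mu)^\vee\cong D(\Lambda^T,1/\mu)$ and
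$W_\Lambda(\mu)+W_{\Lambda^T}(1/\mu)=n-1$.
\end{lem}

\begin{proof}
The second claim is Pick's formula. For the first, it suffices to show that
$\vartheta(F^T)=1/\vartheta(G)$ whenever $V$ is the disjoint union of $F$ and
$G$.

We have $\vartheta(G)=0$ if and only if $G$ contains a set $\{i\}\times\ZZ$,
that is, if and only if $F^T$ is not full. The case $\vartheta(G)=\infty$ is
symmetric.

In the remaining case, take a greedy staircase $(i_j,j)$ in $G$, and put
$j_i=\min\{j\mid i_j>i\}$. The point $(i,j_i)$ lies in $F$, because the greedy
staircase passes over it. The points $(i,j)$ with $j_{i-1}\le j<j_i$ satisfy
$i_j=i$, so they lie in $G$. Hence $(j_i,i)_{i\in\ZZ}$ is a greedy staircase in
$F^T$, and $\lim j_i/i=1/\vartheta(G)$.
\end{proof}

Next we reduce the restrictions of $D=D(\Lambda,\mu)$ to smaller staircase
complexes. Let $X$ be full. For $z=(i,j)\in X$, let $\chi(z)$ be the last point
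of $X$ in row $j+1$ whose first coordinate is less than $i$. The points of row
$j+1$ with first coordinate strictly between that of $\chi(z)$ and $i$ are said
to be \emph{skipped} by $z$. They lie outside $X$. The \emph{core} $X^*$ is the
set of periodic points of the map that $\chi$ induces on the finite set
$X\subseteq V$.

\begin{lem}\label{lem_core}
Let $X$ be full and $b=|X^*|$. There is a point $P=P(X)\in\Lambda$ with $j_P=b$
and $i_P\ge0$ that has the following properties.
\begin{enumerate}
\item On $X^*$, the map $\chi^b$ is translation by $P-(n,0)$.
\item The number of classes skipped by points of $X^*$ is $r(P)$. In particular,
$0\le r(P)\le n-|X|$.
\item If $P\notin\cP(\mu)$, then $D_X$ is acyclic. If $P\in\cP(\mu)$, then $D_X$
is homotopy equivalent to a complex $D(\Lambda',\mu')$, where $\Lambda'$ has
index $b$ and $W_{\Lambda'}(\mu')=W(P,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
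Suppose that $z\in X$ is not in the image of $\chi$, and let $z'$ be the next
point of $X$ in its row. The image of $\chi$ is full, so $z$ and $z'$ are
different classes. No point of $X$ in the preceding row has its first coordinate
in the interval $(i_z,i_{z'}]$. Hence replacing all translates of $z'$ by the
corresponding translates of $z$ turns a staircase in $X$ into another staircase,
lying weakly to the left.

It follows that $G\cup\{z'\}\in D_X$ whenever $z\in G\in D_X$. So either $z$ is
not a vertex of $D_X$ or its link is a cone, and
$D_X\simeq D_{X\setminus\{z\}}$. The set $X\setminus\{z\}$ is full, and its map
$\chi$ is the restriction of the old one. Repeating this step gives
$D_X\simeq D_{X^*}$.

On $X^*\subseteq\ZZ^2$, the map $\chi$ sends each row bijectively to the next
and preserves the order. It therefore commutes with the successor map $\sigma$
in the rows of $X^*$. The map $\psi$ of $X^*$ equals $\sigma\chi$. Fix
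$z_0\in X^*$ in row $0$, and give the point $\sigma^k\psi^j(z_0)$ the new
coordinates $(k,j)$. This identifies $X^*$ with $\ZZ^2$, and staircases with
staircases.

The elements of $\Lambda$ commute with $\sigma$ and $\psi$, so they act by
translations in the new coordinates. This defines a linear map $\Phi$ that
preserves the second coordinate, and $\Lambda'=\Phi(\Lambda)$ has index $b$ in
$\ZZ^2$. Put $P=\Phi^{-1}(0,b)\in\Lambda$. Since $\det\Phi=b/n$, we have
$$\Phi(i,j)=\Big(\frac{bi-i_Pj}{n},\ j\Big).$$
Translation by $P$ is $\psi^b$, so $i_P\ge0$. As $\Phi(n,0)=(b,0)$, the map
$\chi^b=\psi^b\sigma^{-b}$ is translation by $P-(n,0)$. This proves (1).

By (1), the amounts by which $\chi$ lowers the first coordinate add up to
$n-i_P$ over the $b$ classes of $X^*$. Each amount is one more than the number
of skipped points. Different points of $X^*$ skip disjoint sets, because $\chi$
is injective on $X^*$. So exactly $n-i_P-b=r(P)$ classes are skipped, which
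proves (2).

The change of coordinates differs from $\Phi$ by a bounded amount. Hence the
condition $\vartheta(G)>\mu$ becomes $\vartheta(G)>\mu'$ in the new coordinates,
where $\mu'=(b\mu-i_P)/n$. If $P\notin\cP(\mu)$, then $\mu'<0$ and $D_{X^*}$ is
a simplex. Otherwise $\mu'>0$ and $D_{X^*}\cong D(\Lambda',\mu')$. Finally,
$\Phi$ maps $T_P$ to the triangle with vertices $(0,0),(b,0),(0,b)$, and the
half-plane $i>\mu j$ to $i>\mu'j$. This proves (3).
\end{proof}

The main result of this section locates the homology of every restriction.

\begin{thm}\label{thm_stair}
Let $D=D(\Lambda,\mu)$ and $\emptyset\ne X\subseteq V$. Then $\tH_q(D_X)\ne0$ if
and only if $X$ is full, $P(X)\in\cP(\mu)$ and $q=W(P(X),\mu)-1$. In particular,
$\tH_q(D)\ne0$ if and only if $q=W_\Lambda(\mu)-1$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $\Lambda$, all irrational $\mu$ and all fields
at once. If $n=1$, then $D=\{\emptyset\}$ and $W_\Lambda(\mu)=0$. Let $n\ge2$.
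If $X$ is not full, then $D_X$ is a simplex. If $X\ne V$ is full, the claim
follows from Lemma \ref{lem_core} and induction. It remains to treat $X=V$,
where $P(V)=(0,n)$. Put $W=W_\Lambda(\mu)$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $\tH_{w-1}(D)\ne0$, then $w\ge W$.} Take
$X\subsetneq V$ as in Lemma \ref{lem_syzygy}. If $X=\emptyset$, then
$w=n-1\ge W$. Otherwise, by the case already proved, $P=P(X)$ lies in $\cP(\mu)$
and $|X|-n+w=W(P,\mu)-1$. Since $n-|X|\ge\max\{1,r(P)\}$, Lemma \ref{lem_pick}
gives
$$w=W(P,\mu)+n-|X|-1\ge W.$$

\smallskip
\noindent\textbf{Step 2.} \emph{If $\tH_{w-1}(D)\ne0$, then $w\le W$.} By
Alexander duality and Lemma \ref{lem_dual}, we have
$\tH_{n-w-2}(D(\Lambda^T,1/\mu))\ne0$. Step 1 for $\Lambda^T$ gives
$n-w-1\ge n-1-W$.

\smallskip
\noindent\textbf{Step 3.} \emph{The complex $D$ is not acyclic.} Choose
$g\in\ZZ^2\setminus\Lambda$. Translation by $g$ is an automorphism of $D$. Its
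invariant faces are the faces of $D(\Lambda+\ZZ g,\mu)$, so its fixed point set
is homeomorphic to that complex. By induction, the fixed point set has non-zero
reduced Euler characteristic.

The Lefschetz number of a simplicial automorphism is the Euler characteristic of
its fixed point set. Hence $D$ is not acyclic over $\mathbb Q$. By Steps 1 and 2
its rational homology lies in a single degree, so its reduced Euler
characteristic is non-zero. Thus $D$ is not acyclic over any field.
\end{proof}

We return to $\Lambda=L$ and show that the points $P$ which we need do occur.

\begin{lem}\label{lem_realize}
Let $P\in\cP(\mu)$ with $r(P)>0$. There is a full set $X\subseteq\ZZ_n$ with
$P(X)=P$ and $n-|X|=r(P)$.
\end{lem}

\begin{proof}
Put $b=j_P$, and let $Z$ be the set of the points
$$z_{k,j}=\big(\lfloor(nk+i_Pj)/b\rfloor,\ j\big),\qquad k,j\in\ZZ.$$
These points are distinct because $b\le n$. For $(i,j)\in L$, the number
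$k'=(bi-i_Pj)/n$ is an integer, and translation by $(i,j)$ adds $(k',j)$ to the
indices. So $Z$ is $L$-invariant and full, with $|Z|=b$.

Since $i_P\ge0$ and $n-i_P\ge b$, the map $\chi$ of $Z$ sends $z_{k,j}$ to
$z_{k-1,j+1}$. Thus $Z^*=Z$ and $P(Z)=P$. By Lemma \ref{lem_core}, the points of
$Z$ skip exactly $r(P)$ classes. Let $X$ be the complement of these classes.

The maps $\chi$ of $X$ and $Z$ agree on $Z$, so $Z\subseteq X^*$. The points of
$X^*$ therefore skip all classes outside $X$, and $P'=P(X)$ satisfies
$r(P')=r(P)$. By Lemma \ref{lem_core}(1), $P'-(n,0)$ is a positive multiple of
$P-(n,0)$. Both vectors have coordinate sum $-r(P)\ne0$, so $P'=P$.
\end{proof}

The last lemma connects staircase complexes with Section \ref{sec_red}.

\begin{lem}\label{lem_nerve}
Let $s\ge1$ and $h=ms-cn>0$. Let $X$ be full and $D=D(L,s/h)$. Then
$$H^p_c(\Omega_s(c\one,X))\cong\tH_{|X|-p-2}(D_X).$$
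\end{lem}

\begin{proof}
Say that $G\subseteq\ZZ_n$ \emph{supports} a height function $U$ if $U$ is
non-decreasing in $i$, non-increasing in $j$, and satisfies $U(i+1,j)=U(i,j)$
for $(i,j)\notin G$. We claim that $G$ supports a height function if and only if
$\vartheta(G)\le s/h$.

Given such a $U$, put $i_j=\max\{i\mid U(i,j)\le0\}$. Then $(i_j,j)$ is a
staircase in $G$, and $\lim i_j/j=s/h$.

Conversely, suppose that $\vartheta=\vartheta(G)\le s/h$, and fix a greedy
staircase in $G$. For each of its distinct $L$-translates $\tau=(\tau_j,j)$, let
$g_\tau$ be the indicator function of the set $\{(i,j)\mid i>\tau_j\}$. Put
$$U_0(z)=\sum_\tau\big(g_\tau(z)-g_\tau(0,0)\big).$$
The sum is finite, since only finitely many translates pass between two given
points. The function $U_0$ is non-decreasing in $i$ and non-increasing in $j$,
and $U_0(i+1,j)=U_0(i,j)$ for $(i,j)\notin G$.

For $\lambda\in L$ we have $U_0(z+\lambda)=U_0(z)+U_0(\lambda)$. Moreover, $U_0$
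vanishes at a period of the staircase and is positive at $(n,0)$. So
$U_0-\kappa(i-\vartheta j)$ is $L$-periodic for some $\kappa>0$. Then $G$
supports the height function
$$U=\frac{h}{n\kappa}\,U_0-\frac{s-h\vartheta}{n}\,j,$$
and the claim is proved.

Define $\Pi$ by \eqref{eq_Pi}, and put $\Pi_v=\Pi\cap\{\ell_v=c\}$. Then
$\Omega_s(c\one,X)=\Pi\setminus\bigcup_{v\in X}\Pi_v$. By \eqref{eq_height} and
the claim, a set $F\subseteq X$ satisfies
$\Pi\cap\bigcap_{v\in F}\Pi_v\ne\emptyset$ if and only if
$X\setminus F\notin D$.

If $\Pi$ is empty, then $D_X$ is a simplex and both groups vanish. Otherwise the
nerve of the polytopes $\Pi_v$ is the Alexander dual of $D_X$. The nerve theorem
and Alexander duality give
\[
H^p_c(\Omega_s(c\one,X))\cong\tH^{p-1}((D_X)^\vee)\cong\tH_{|X|-p-2}(D_X).
\qedhere
\]
\end{proof}

\section{Depth functions of powers of path ideals of cycles}\label{sec_depth}

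We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm_main}]
First we bound the depth from below. Let $p=\pd J^t$, and take $s,c,X,u$ as in
Proposition \ref{prop_upper}. Put $h=ms-cn$ and $\mu=s/h$. By Lemma
\ref{lem_nerve} and Theorem \ref{thm_stair}, the point $P=P(X)$ lies in
$\cP(\mu)$, and $|X|-(p-u)-2=W(P,\mu)-1$. Hence
$$\depth S/J^t=n-1-p=W(P,\mu)+(n-|X|-u).$$
The last term is non-negative. It is also at least $r(P)+s-t$, by Lemma
\ref{lem_core}(2). Since $h\ge h_s$, we have $\mu\le\mu_s$. So $P\in\cP(\mu_s)$
and $W(P,\mu)\ge W(P,\mu_s)$. This proves the lower bound.

For the upper bound, fix $1\le s\le t$ and $P\in\cP(\mu_s)$. Put
$c=(ms-h_s)/n\ge0$, $W=W(P,\mu_s)$ and $D=D(L,\mu_s)$. We must show that
\begin{equation}\label{eq_goal}
\pd J^t\ge n-1-W-\max\{0,\ r(P)+s-t\}.
\end{equation}

\noindent\textbf{Case 1.} $r(P)>0$. Take $X$ as in Lemma \ref{lem_realize}. By
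Theorem \ref{thm_stair} and Lemma \ref{lem_nerve},
$H^p_c(\Omega_s(c\one,X))\ne0$ for $p=n-r(P)-1-W$. Proposition \ref{prop_lower}
gives $\pd J^t\ge p+\min\{t-s,r(P)\}$, which is \eqref{eq_goal}.

\smallskip
\noindent\textbf{Case 2.} $r(P)=0$. By Lemma \ref{lem_pick} we have
$W=W_L(\mu_s)$, so $\tH_{W-1}(D)\ne0$. If $t=s$, then \eqref{eq_goal} follows
from Lemma \ref{lem_nerve} and Proposition \ref{prop_lower} with $X=\ZZ_n$.

Let $t>s$. We may assume that $W<n-1$, since otherwise \eqref{eq_goal} is
trivial. Lemma \ref{lem_syzygy} gives a non-empty set $X\ne\ZZ_n$ with
$\tH_{|X|-n+W}(D_X)\ne0$, and $X$ is full by Theorem \ref{thm_stair}. Lemma
\ref{lem_nerve} gives $H_c^{n-2-W}(\Omega_s(c\one,X))\ne0$. By Proposition
\ref{prop_lower}, $\pd J^t\ge n-1-W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_stab}]
Monotonicity is visible in Theorem \ref{thm_main}. Put $n'=n/d\ge2$. The $d-1$
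points $(kn',0)$ with $0<k<d$ contribute to every $W(P,\mu)$, so the depth is at
least $d-1$.

The remaining points that can contribute have the form $(i,kd)$ with $k\ge1$.
Such a point lies in $L$ exactly when $i\equiv ks^*\pmod{n'}$. Note also that
$s^*\ge1$, $s^*>n-d-n'$ and $h_{s^*}=d$.

Suppose that $t\ge s^*$, and take $s=s^*$ and $P=(0,n)$. We claim that every
$(i,kd)\in L\cap T_P$ with $k\ge1$ has $i\le ks^*$. For $k=1$ this is the
definition of $s^*$. For $d=1$ it holds because $i<n$ and
$i\equiv ks^*\pmod n$. For $d,k\ge2$ we have $i\le n-2d<2s^*$. The claim gives
$W(P,\mu_s)=d-1$, so the depth is $d-1$.

Conversely, suppose that $t<s^*$ and that the depth is $d-1$. Then there are $s$
and $P=(i_P,kd)\in\cP(\mu_s)$ with $W(P,\mu_s)=d-1$ and $s+r(P)\le t$. For
$l\ge0$, put $Q_l=(s^*-ln',d)\in L$. These points satisfy
$$r(Q_l)\ge ln',\qquad r(P)\equiv k\,r(Q_l)\pmod{n'}.$$
Let $l\ge0$ be minimal with $k\,r(Q_l)\ge r(P)$. If $l\ge1$, then
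$r(P)\ge k\,r(Q_{l-1})+n'\ge ln'$. So in all cases
$$s\le t-r(P)<s^*-ln'.$$

Since $h_s\ge d$, the point $Q_l$ satisfies $i>\mu_sj$. In particular, it
differs from $P$ and lies to the right of the side of $T_P$ joining $(0,0)$ to
$P$. The inequality $k\,r(Q_l)\ge r(P)$ says that it lies weakly to the left of
the side joining $P$ to $(n,0)$. So $Q_l$ contributes to $W(P,\mu_s)$. This
gives $W(P,\mu_s)\ge d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_small}]
For $s\le n/m$ we have $\mu_s=1/m$, so the minimum in Theorem \ref{thm_main} is
attained with $s=1$. Write $n=k_0(m+1)+n_0$ with $0\le n_0\le m$. The set
$\cP(1/m)$ consists of $(0,n)$ and the points $(k,km)$ with $1\le k\le k_0$.
Pick's formula gives
\begin{align*}
W((k,km),1/m)&=k(m-1),\\
W((0,n),1/m)&=k_0(m-1)+\max\{0,n_0-1\}.
\end{align*}
As $t\ge2$, the contribution of $(0,n)$ is at least that of $(k_0,k_0m)$. With
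$N=n-t+2$, we obtain
$$\depth S/J^t=\min_{1\le k\le k_0}\max\{k(m-1),\ N-1-2k\}.$$

Write $N=q(m+1)+\rho$ with $0\le\rho\le m$. From $2m\le N\le n$ we get
$1\le q\le k_0$. The term with $k=q$ equals
$$q(m-1)+\max\{0,\rho-1\}
=N-\Big\lfloor\frac N{m+1}\Big\rfloor-\Big\lceil\frac N{m+1}\Big\rceil.$$
For $k>q$ we have $k(m-1)\ge q(m-1)+m-1$. For $k<q$ we have
$N-1-2k\ge q(m-1)+\rho+1$. So the term with $k=q$ is the minimum.
\end{proof}

\end{document}
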